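# Saddle varieties and the number of parameters in multiple $q$-hypergeometric summation formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $r$-fold basic hypergeometric sums that can be evaluated in closed form. For $q$ a root of unity, it is proved that such a sum has at most $7r-2$ essential parameters, provided that its saddle points satisfy a nondegeneracy condition. No symmetry is assumed, and the number of $q$-shifted factorials is arbitrary. The condition holds for positive weights with a nondegenerate maximum, which gives the same bound for real $q$. Saddle varieties with $5r$ parameters are exhibited, and it is shown that the condition cannot be omitted. For elliptic sums the bound is $7r-1$.

## 1. Introduction

A basic hypergeometric summation formula is an identity
$$
\sum_{k_1,\dots,k_r}H(q^{k_1}z_1,\dots,q^{k_r}z_r,a_1,\dots,a_m)=G(a_1,\dots,a_m),\tag{1.1}
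$$
in which $H$ and $G$ are $q$-hypergeometric terms. Put $n=r+m$ and $x=(z,a)$. A term is specified by its ratios $h_v(x)=H(q^vx)/H(x)$, $v\in\mathbb Z^n$, which we take in the form
$$
h_v(x)=\gamma_v\,x^{Qv}\prod_j\,(c_jx^{b_j};q)_{b_j\cdot v}^{\,e_j}\;\frac{f(q^vx)}{f(x)}.\tag{1.2}
$$
Here $b_j\in\mathbb Z^n$, $e_j\in\mathbb Z$, $c_j\ne0$, the matrix $Q$ is integral and symmetric, $f$ is a rational function, and $\gamma_{v+w}=q^{Q(v,w)}\gamma_v\gamma_w$. As usual, $(y;q)_k=(1-y)\cdots(1-yq^{k-1})$, with the standard extension to negative $k$ [GR].

When $q$ is a primitive $N$th root of unity, the sum can run over a full period. Spiridonov and Zhedanov [SZ] showed that the Askey–Wilson polynomials are then orthogonal on $N$ points, with the weights
$$
w_k=\Big(\frac qg\Big)^k\,\frac{1-z^2q^{2k}}{1-z^2}\prod_{i=1}^4\frac{(a_iz;q)_k}{(qz/a_i;q)_k},\qquad g=a_1a_2a_3a_4,\tag{1.3}
$$
where $z$ satisfies the periodicity condition
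$$
\prod_{i=1}^4\frac{1-a_i^Nz^N}{a_i^N-z^N}=1.\tag{1.4}
$$
The total mass of (1.3) is a single sum with four parameters. They expected the most general identity of this kind to belong to the ${}_{10}\varphi_9$ biorthogonal functions. The total mass of that system is Jackson's sum, which has five parameters. For cyclic sums arising from the chiral Potts model, see [AP].

It is natural to ask why a most general identity should exist at all, and what happens when $r>1$. The elliptic beta integral [S1] again has five parameters. Gustafson's $r$-fold formulas [Gu] have $2r+3$, and many other evaluations are attached to root systems [RW]. Lists have been produced from physical criteria [CSS] and by computer algebra [Au, HM], and the classification of totally elliptic terms is posed as an open problem in [S2]. We know of no published upper bound for the number of parameters of a general multiple sum.

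In this paper we prove that
$$
m\le 7r-2\tag{1.5}
$$
whenever the parameters are essential and the variety defined by the periodicity conditions, the analog of (1.4), is *regular*. These notions are defined in Section 2, and the result is Theorem 4. The estimate does not depend on $N$, on the number of factors in (1.2), or on the vectors $b_j$. It therefore applies to quadratic, cubic and higher summations as well. For $r=1$ it gives Jackson's number, five.

The proof compares two divisors on this variety: the poles of a Hessian and the zeros of the second fundamental form. The idea of bounding a dimension by the ramification of a Gauss map is taken from the work of Pereira and Yuzvinsky on pencils of hypersurfaces [PY].

## 2. Cyclic sums and saddle varieties

In this section we attach a subvariety of a torus to a summation formula.

Let $T=(\mathbb C^\times)^n$. Its Lie algebra is $V=\mathbb C^n$, with standard basis $\delta_i$, and $w\in V$ acts as $\partial_w=\sum w_ix_i\,\partial/\partial x_i$. We regard $V^*$ as the space of invariant 1-forms, so that $b\in\mathbb Z^n$ stands for $dx^b/x^b$. A *coset* is a translate of a subtorus. A *very general* point is one outside a countable union of proper subvarieties.

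Let $q$ be a primitive $N$th root of unity. Since $(y;q)_{Nk}=(1-y^N)^k$, formula (1.2) gives $h_{Nv}(x)=R_v(x^N)$. After renaming $c_j^N$ as $c_j$,
$$
R_v(x)=C^v\,x^{Qv}\prod_j u_j^{\,e_j\,b_j\cdot v},\qquad u_j=1-c_jx^{b_j},\tag{2.1}
$$
with a constant $C\in T$. By factoring the $u_j$ and using $1-y=-y(1-1/y)$, we bring (2.1) to a *reduced form*: the $b_j$ are primitive, $e_j\neq0$, and the hypersurfaces $u_j=0$ are distinct. The matrix $Q$ remains symmetric. We always use this form and call these hypersurfaces the *walls*. If two walls meet, their vectors $b_j$ are not proportional.

The bilinear form
$$
\sigma(v,w)=\partial_w\log R_v=Q(v,w)+\sum_je_j\,\phi_j\,(b_j\cdot v)(b_j\cdot w),\qquad \phi_j=\frac{u_j-1}{u_j},\tag{2.2}
$$
is symmetric. It is the Hessian of the usual dilogarithm potential, whose saddle points are given by $R_v=1$.

Let $Y$ be the closure of an irreducible component of
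$$
R_{\delta_1}=\dots=R_{\delta_r}=1\tag{2.3}
$$
in the complement of the walls. Assume that this solution is *simple*, that is, $\det\big(\sigma(\delta_i,\delta_l)\big)_{i,l\le r}$ does not vanish identically on $Y$. Then $Y$ has dimension $m$ and dominates the space of parameters. Let $\widetilde Y$ be its preimage under $x\mapsto x^N$. The rational factors $f$ are assumed to have no zero or pole along a component of $\widetilde Y$. On $\widetilde Y$ the summand is periodic, so we can form the *cyclic sum*
$$
\Phi(x)=\sum_{k\in(\mathbb Z/N)^r}h_{(k,0)}(x).\tag{2.4}
$$

The identity (1.1) reads $H\Phi=G$. We use it only through the ratios $g_v(a)$ of $G$. Thus we say that the sum has a *closed form* on $Y$ if $\Phi\not\equiv0$ on $\widetilde Y$ and
$$
h_v(x)\,\Phi(q^vx)=g_v(a)\,\Phi(x),\qquad v\in\mathbb Z^n,\quad x\in\widetilde Y.\tag{2.5}
$$
For the weights (1.3), these relations express the orthogonality of the first Askey–Wilson polynomial to the constants:
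$$
\sum_kw_k\,(1-a_1zq^k)(1-a_1q^{-k}/z)=\frac{(1-a_1a_2)(1-a_1a_3)(1-a_1a_4)}{1-g}\sum_kw_k .
$$

Divide $H$ by $G$, so that $g_v=1$. This does not change (2.3). Applying (2.5) $N$ times gives $h_{Nv}\Phi=\Phi$. Consequently
$$
R_v=1\ \text{ on } Y\quad\text{for all } v\in\mathbb Z^n.\tag{2.6}
$$
These are $n$ equations satisfied on a variety of codimension $r$.

We call an irreducible subvariety $Y\subset T$ of codimension $r\ge1$ a **saddle variety** of (2.1) if it lies in no wall, all $R_v$ are constant on it, and $\sigma$ has rank $r$ at its general point. At a general point $y$ we then have
$$
\ker\sigma=T_yY.\tag{2.7}
$$
By (2.6), a simple solution on which the sum has a closed form is a saddle variety.

We call $Y$ **regular** if, for each subtorus $S$ with Lie algebra $V_S$,
$$
\ker\big(\sigma|_{V_S}\big)=T_yY\cap V_S\quad\text{at a general point } y\in Y.\tag{2.8}
$$
This says that the saddle stays nondegenerate when some monomials are frozen. It holds automatically in two cases.

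1. If $r=1$, the image of $V_S$ in $V/T_yY$ is zero or the whole space, and (2.8) is immediate.
2. Suppose that $\sigma$ is real and semidefinite on a Zariski dense subset of $Y$. The space $V_S$ is defined over $\mathbb R$, and a real null vector of a semidefinite form lies in its kernel. This gives (2.8).

Regularity is inherited by slices. The functions $R_v$ with $v\in V_S\cap\mathbb Z^n$ restrict to a system of the form (2.1) on a general coset $yS$. For very general $y\in Y$, let $Z$ be the component of $Y\cap yS$ through $y$. Its tangent space is $T_yY\cap V_S$. Hence either $Z=yS$, or $Z$ is a regular saddle variety of the restricted system.

Finally, the **number of essential parameters** is
$$
\operatorname{ess}Y=\dim Y-\dim\{s\in T:\ sY=Y\}.\tag{2.9}
$$
It agrees with the naive count in the following situation:
$$
\operatorname{ess}Y=\dim Y\quad\text{if $Y$ lies in no proper coset and the $b_j$ span } V^*.\tag{2.10}
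$$
Indeed, suppose that $Y$ is invariant under a subgroup $s\mapsto s^v$, with $0\ne v\in\mathbb Z^n$. Some $b_j\cdot v$ is nonzero. For general $y\in Y$ the function $R_v(ys^v)$ does not depend on $s$. So a zero of $u_j(ys^v)$ must also be a zero of another factor $u_i(ys^v)$ with $b_i\cdot v\ne0$. These two walls meet, and therefore the vector $(b_i\cdot v)b_j-(b_j\cdot v)b_i$ is nonzero. The corresponding monomial is constant on $Y$, a contradiction.

## 3. Poles of the Hessian and the second fundamental form

In this section $Y$ is any saddle variety of dimension $m\ge1$. We derive an inequality between the degrees of two sheaves on it.

Let $K=\mathbb C(Y)$ and $V_K=V\otimes K$. Identify a derivation $\xi$ of $K$ with the vector $(\xi x_i/x_i)\in V_K$. The derivations form an $m$-dimensional subspace $\Theta\subset V_K$, whose annihilator $A\subset V_K^*$ has dimension $r$. Write $\nabla_\xi$ for componentwise differentiation. The second fundamental form in a conormal direction $\nu\in A$ is
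$$
B_\nu(\xi,\eta)=\nu(\nabla_\xi\eta)=-(\nabla_\xi\nu)(\eta),\qquad \xi,\eta\in\Theta.\tag{3.1}
$$
It is $K$-linear in all three arguments. It is symmetric because $\nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta]$ lies in $\Theta$.

Let $X$ be the normalization of the closure of $Y$ in $\mathbb P^n$. Degrees on $X$ are measured with a fixed ample divisor. For a prime divisor $D\subset X$, let $O\subset K$ be its valuation ring and $t$ a uniformizer. Put
$$
V_D=V\otimes O,\qquad \Theta_D=\Theta\cap V_D,\qquad A_D=A\cap V_D^* .
$$
The lattice $A_D$ is dual to $V_D/\Theta_D$. Hence the sheaves defined by the $\Theta_D$ and by the $A_D$ have the same degree, say $-L$. By (2.7), $\sigma$ is an isomorphism $V_K/\Theta\to A$. Let $\lambda_D$ be the order of the pole of its determinant in these lattices, a zero counting negatively. Then
$$
2L=\sum_D\lambda_D\deg D.\tag{3.2}
$$

We shall construct lattices $\mathcal T_D\subset\Theta_D$ and $\mathcal A_D\supset A_D$. Denote the lengths of $\Theta_D/\mathcal T_D$ and $\mathcal A_D/A_D$ by $\tau_D$ and $\alpha_D$. The two required properties are
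$$
B_\nu(\xi,\eta)\in O\quad\text{for } \nu\in\mathcal A_D,\ \ \xi,\eta\in\mathcal T_D,\tag{3.3}
$$
$$
3\alpha_D\ge2\lambda_D+\tau_D.\tag{3.4}
$$

The map $X\to\mathbb P^n$ is finite, so the image of $D$ has dimension $m-1$. Its general point lies in a torus orbit. We can therefore choose monomials $y_1,\dots,y_{m-1}$ that are units of $O$ and are algebraically independent on $D$. In the coordinates $t,y_1,\dots,y_{m-1}$, put $\xi_i=y_i\,\partial/\partial y_i$. The vectors $\xi_i\in V_D$ are independent modulo $t$.

Let $\mathcal L$ be the lattice of logarithmic derivations, spanned by $t\partial_t$ and the $\xi_i$. Its dual $\mathcal L^*$ has the basis $dt/t$, $dy_i/y_i$. We shall use the property
$$
\xi F/F\in O\qquad\text{for } \xi\in\mathcal L,\ \ F\in K^\times.\tag{3.5}
$$
In particular, $\mathcal L\subset\Theta_D$. The dual lattice $\Theta_D^*\subset\mathcal L^*$ is the image of $V_D^*$, and it contains the forms $dy_i/y_i$.

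We say that $D$ is *at infinity* if some $x_i$ is not a unit of $O$. If all $x_i$ are units and some $u_j$ vanishes along $D$, we say that $D$ is *on a wall*. The other divisors are *ordinary*.

*Divisors at infinity or on a wall.* Put
$$
M=V_D^*+\sum_jO\,\phi_jb_j,\qquad \mathcal A_D=A\cap M,\qquad \mathcal T_D=\mathcal L .
$$
The restriction of $\phi_jb_j$ to $\Theta$ is $du_j/u_j$. By (3.5), the elements of $M$ take values in $O$ on $\mathcal L$, and $\nabla_\xi M\subset M$ for $\xi\in\mathcal L$. The second expression in (3.1) now gives (3.3).

By (2.2), $\sigma$ maps $V_D$ into $\mathcal A_D$. The quotient $\mathcal A_D/\sigma(V_D)$ has length $\alpha_D-\lambda_D$, so
$$
\alpha_D\ge\lambda_D.\tag{3.6}
$$
To obtain (3.4) it remains to show that $\alpha_D\ge\tau_D$.

If $D$ is at infinity, some $dx_i/x_i$ has a nonzero residue along $D$. Together with the $dy_l/y_l$ it generates $\mathcal L^*$. Thus $\tau_D=0$.

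If $D$ is on a wall, the constancy of all the $R_v$ gives
$$
\sum_je_j\,(\operatorname{ord}_Du_j)\,b_j=0.\tag{3.7}
$$
So $D$ lies on at least two walls, say $u_1=0$ and $u_2=0$, and $b_1,b_2$ are independent. For $j=1,2$, the form $du_j/u_j$ completes the $dy_l/y_l$ to a basis of $\mathcal L^*$, while $du_j\in\Theta_D^*$. Hence $\tau_D\le\operatorname{ord}_Du_j$. It follows that $M/V_D^*$ has length at least $\operatorname{ord}_Du_1+\operatorname{ord}_Du_2\ge2\tau_D$. Restriction to $\Theta$ gives the exact sequence
$$
0\to\mathcal A_D/A_D\to M/V_D^*\to\mathcal L^*/\Theta_D^*,
$$
whose last module has length $\tau_D$. Therefore $\alpha_D\ge\tau_D$.

*Ordinary divisors.* Here $\sigma$ and its derivatives $\partial_w\sigma$ have entries in $O$, so $\lambda_D\le0$. The variety $Y$ may still be singular along $D$. Complete $\xi_1,\dots,\xi_{m-1}$ to a basis of $\Theta_D$ by a vector $\xi_0$, and put
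$$
\mathcal A_D=A_D,\qquad \mathcal T_D=O\,t^{-\lambda_D}\xi_0+O\xi_1+\dots+O\xi_{m-1}.
$$
Then $\alpha_D=0$ and $\tau_D=-\lambda_D$, which proves (3.4).

For $i\ge1$ the derivation $\xi_i$ preserves $O$. So $B_\nu(\xi_i,\eta)\in O$ for $\nu\in A_D$ and $\eta\in\Theta_D$. For the remaining entry, differentiate $\sigma(\xi_0,w)=0$, where $w\in V$:
$$
\sigma(\nabla_{\xi_0}\xi_0,w)=-(\nabla_{\xi_0}\sigma)(\xi_0,w)\in O .
$$
The right side is in $O$ by the chain rule, since $\xi_0\in V_D$. Thus $\sigma$ maps the class of $\nabla_{\xi_0}\xi_0$ in $V_K/\Theta$ into $A_D$. By Cramer's rule this class lies in $t^{\lambda_D}(V_D/\Theta_D)$. Hence $t^{-\lambda_D}B_\nu(\xi_0,\xi_0)\in O$, and (3.3) follows.

Only finitely many lattices have been changed. So they define reflexive sheaves $\mathcal T\subset V\otimes\mathcal O_X$ and $\mathcal A$. By (3.2),
$$
3\deg\mathcal A+\deg\mathcal T=\sum_D(3\alpha_D-2\lambda_D-\tau_D)\deg D\ \ge\ 0.\tag{3.8}
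$$

Suppose that equality holds, and let $D$ be at infinity. Then $3\alpha_D=2\lambda_D\le2\alpha_D$, so $\mathcal A_D=A_D$. Since $t\partial_t$ maps $O$ into $tO$, the first expression in (3.1) yields
$$
B_\nu(t\partial_t,\eta)\in tO\qquad\text{for } \nu\in\mathcal A_D,\ \ \eta\in\mathcal T_D.\tag{3.9}
$$
These computations give the following theorem.

**Theorem 1.** *For a saddle variety of positive dimension, the second fundamental form defines a homomorphism $\mathcal A\otimes\mathcal T\otimes\mathcal T\to\mathcal O_X$, and*
$$
3\deg\mathcal A\ge-\deg\mathcal T .
$$
*In the case of equality, (3.9) holds at every divisor at infinity.*

## 4. Rank of the second fundamental form

In this section we show that the forms $B_\nu$ have large rank unless $Y$ satisfies an equation in a few monomials. The Hessian is not used. Statements of this kind are classical for the full Gauss map of a subvariety of an abelian variety [GH, De]. We need a version for prescribed conormal directions.

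Call a subspace $W\subset V^*$ *rational* if it is spanned by integer vectors. Its annihilator $W^\perp$ is the Lie algebra of a subtorus $S_W$. Let $m(W)$ and $d(W)$ be the dimension and the codimension of the image of $Y$ in $T/S_W$. Put $W_K=W\otimes K$ and $\Theta(W)=\Theta\cap W_K^\perp$. Then
$$
d(W)=\dim_K(A\cap W_K),\qquad \dim_K\Theta(W)=m-m(W).\tag{4.1}
$$

Fix a rational subspace $W$, and a $K$-subspace $E\subset A$ not contained in $W_K$. Let $\rho$ be the rank of $B_\nu$ on $\Theta(W)$ for general $\nu\in E$. We claim that there is a rational subspace $W'\supset W$ with $E\subset W'_K$ and
$$
\rho\ \ge\ \big(m(W')-d(W')\big)-\big(m(W)-d(W)\big)+1.\tag{4.2}
$$

To construct $W'$, regard $E$ as a vector bundle over a dense open subset of $Y$. On its total space consider the map
$$
\Psi(y,\nu)=(y\bmod S_W,\ \nu\bmod W).
$$
Let $\Gamma$ be the component of the fiber through a general point $(y_0,\nu_0)$. Let $W'$ be spanned by the exponents of the monomials that are constant on $\Gamma$. Clearly $W\subset W'$.

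At a point $(y,\nu)\in\Gamma$, the covector $\nu$ annihilates $T_yY$, and $\nu-\nu_0\in W$. So the invariant form $\nu_0$ pulls back to zero on $\Gamma$. By fact (e) of the Appendix, $\nu_0\in W'$. There are only countably many rational subspaces, so the same $W'$ occurs for a Zariski dense set of points $(y_0,\nu_0)$. For this $W'$ we have $E\subset W'_K$.

For general $\nu\in E$, consider the linear map
$$
\beta:\ \Theta(W)\to W'_K/(E+W_K),\qquad \xi\mapsto\nabla_\xi\nu .
$$
At a general point, the tangent space of $\Gamma$ is $\ker d\Psi$, and its projection to $T_yY$ is $\ker\beta$. The monomials of $W'$ are constant on $\Gamma$, so $\ker\beta\subset\Theta(W')$. By (4.1),
$$
\operatorname{rank}\beta\ge m(W')-m(W).\tag{4.3}
$$

Now compose $\beta$ with the restriction of covectors to $\Theta(W)$. By (3.1) the result is $-B_\nu$ on $\Theta(W)$, which has rank $\rho$. The covectors in $W_K'$ that vanish on $\Theta(W)$ form the space
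$$
W'_K\cap(A+W_K)=(A\cap W'_K)+W_K .
$$
Its dimension modulo $W_K$ is $d(W')-d(W)$. Its dimension modulo $E+W_K$ is smaller by at least one. Hence
$$
\operatorname{rank}\beta\le\rho+d(W')-d(W)-1.\tag{4.4}
$$
Inequalities (4.3) and (4.4) prove (4.2).

Next take a chain $0\ne E_1\subset\dots\subset E_h\subset A$, and put $W_0=0$. If $E_i\subset(W_{i-1})_K$, put $W_i=W_{i-1}$ and $\rho_i=0$. Otherwise let $W_i$ and $\rho_i$ be given by (4.2) for the pair $W_{i-1},E_i$. The first step is always of the latter kind. Adding the inequalities, we get
$$
\rho_1+\dots+\rho_i\ge m(W_i)-d(W_i)+1,\qquad d(W_i)\ge\dim E_i.\tag{4.5}
$$

Choose general $\nu_i\in E_i$ and write $B_i=B_{\nu_i}$. Choose a subspace $U_i\subset\Theta(W_{i-1})$ of dimension $\rho_i$ on which $B_i$ is nondegenerate. Since $\nabla_\xi\nu_i\in(W_i)_K$, the form $B_i$ vanishes whenever one argument is in $\Theta(W_i)$. In particular it vanishes whenever one argument is in some $U_l$ with $l>i$. It follows that the sum $U$ of the $U_i$ is direct.

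Multiply the forms $B_i$ in the algebra $\bigwedge\Theta^*\otimes\bigwedge\Theta^*$, and restrict to $U$. There $B_1$ involves only the covectors dual to $U_1$, and $B_1^{\rho_1}$ uses all of them in both tensor factors. The same reasoning then applies to $B_2$ on $U_2\oplus\dots\oplus U_h$, and so on. Up to sign, the restriction of $B_1^{\rho_1}\cdots B_h^{\rho_h}$ is $\prod_i\rho_i!\,\det(B_i|_{U_i})$, which is nonzero. We arrive at the following statement.

**Theorem 2.** *For every chain $0\ne E_1\subset\dots\subset E_h\subset A$ there are rational subspaces $W_i$ and integers $\rho_i\ge0$ satisfying (4.5), such that*
$$
B_{\nu_1}^{\rho_1}\cdots B_{\nu_h}^{\rho_h}\ne0\quad\text{in }\ \textstyle\bigwedge^\rho\Theta^*\otimes\bigwedge^\rho\Theta^*,\qquad\rho=\rho_1+\dots+\rho_h,
$$
*for general $\nu_i\in E_i$.*

## 5. Bound on the number of parameters

In this section we combine Theorems 1 and 2. The facts on slopes that we use are listed in the Appendix.

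Let $Y$ be a saddle variety. Suppose, for the sake of contradiction, that
$$
m(W)\ge7d(W)-1\quad\text{for every rational $W$ with } d(W)\ge1.\tag{5.1}
$$

We may assume that the stabilizer of $Y$ is finite. Indeed, write $T=S_0\times S_1$, where $S_0$ is the connected stabilizer. Then $Y=S_0\times Y_1$. The variety $Y_1$ is a saddle variety for the restriction of (2.1) to a general coset of $S_1$, and it also satisfies (5.1). Taking $W=V^*$ shows that $m>0$.

Now no nonzero constant vector is tangent to $Y$ everywhere. Otherwise the Zariski closure of the corresponding one-parameter group would stabilize $Y$. Since $\mathcal T\subset V\otimes\mathcal O_X$, fact (d) gives
$$
\mu_{\max}(\mathcal T)<0,\qquad \kappa:=-\deg\mathcal T>0.\tag{5.2}
$$

By Theorem 1, $\deg\mathcal A\ge\kappa/3>0$. Let $\mathcal E_1\subset\dots\subset\mathcal E_h$ be the part of the Harder–Narasimhan filtration of $\mathcal A$ with positive slopes $\mu_1>\dots>\mu_h$. Then $\deg\mathcal E_h\ge\deg\mathcal A$. Apply Theorem 2 to the generic fibers of the $\mathcal E_i$. From (4.5) and (5.1),
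$$
\rho_1+\dots+\rho_i\ge6\,d(W_i)\ge6\operatorname{rank}\mathcal E_i.\tag{5.3}
$$
Put $\mu_{h+1}=0$ and sum by parts:
$$
\sum_i\rho_i\mu_i\ \ge\ 6\sum_i(\mu_i-\mu_{i+1})\operatorname{rank}\mathcal E_i=6\deg\mathcal E_h\ \ge\ 6\deg\mathcal A\ \ge\ 2\kappa.\tag{5.4}
$$

On the other hand, the product of $\rho$ second fundamental forms defines a homomorphism
$$
\bigotimes_i\mathcal E_i^{\otimes\rho_i}\longrightarrow\Big(\textstyle\bigwedge^\rho\mathcal T^*\Big)^{\otimes2}.\tag{5.5}
$$
It has no poles by Theorem 1, and it is nonzero by Theorem 2. The smallest slope of its source is $\sum\rho_i\mu_i$. Outside codimension two we have $\bigwedge^\rho\mathcal T^*=\det\mathcal T^*\otimes\bigwedge^{m-\rho}\mathcal T$. Hence
$$
\sum_i\rho_i\mu_i\le2\kappa+2(m-\rho)\,\mu_{\max}(\mathcal T).\tag{5.6}
$$

Comparing (5.2), (5.4) and (5.6), we find that $\rho=m$ and that equality holds throughout (5.4). In particular equality holds in Theorem 1. The target of (5.5) is then a sheaf of rank one and degree $2\kappa$.

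Since $Y$ is affine of positive dimension, $X$ has a divisor $D$ at infinity. By (3.9), the row indexed by $t\partial_t$ in the matrix of every $B_\nu$ is divisible by $t$. So (5.5) vanishes along $D$, and $\sum\rho_i\mu_i\le2\kappa-\deg D$. This contradicts (5.4). We have proved the following theorem, in which regularity is not assumed.

**Theorem 3.** *Every saddle variety has a projection to a quotient torus whose image has some codimension $d\ge1$ and dimension at most $7d-2$.*

Now let $Y$ be regular. We prove $\operatorname{ess}Y\le7r-2$ by induction on $r$. Let $T/S$ be the quotient given by Theorem 3.

If $d=r$, the general fibers of $Y\to T/S$ are whole cosets. Then $S$ stabilizes $Y$, and $\operatorname{ess}Y\le7r-2$.

If $d<r$, let $Z$ be the component of the fiber through a very general point $y$. By Section 2 it is a regular saddle variety of codimension $r-d$ in $yS$. By induction, its connected stabilizer $S'$ satisfies
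$$
\dim Z-\dim S'\le7(r-d)-2 .
$$
There are countably many subtori, so the same $S'$ occurs for a Zariski dense set of points $y$. The condition $yS'\subset Y$ is closed, so this $S'$ stabilizes $Y$. Therefore
$$
\operatorname{ess}Y\le(7d-2)+\big(7(r-d)-2\big)<7r-2 .
$$
Together with (2.6) and (2.10), this gives our main result.

**Theorem 4.** *A regular saddle variety $Y$ of codimension $r$ satisfies*
$$
\operatorname{ess}Y\le7r-2 .
$$
*In particular, let $q$ be a root of unity, and let an $r$-fold cyclic sum with $m$ parameters have a closed form on a simple solution $Y$ of the periodicity conditions. Suppose that $Y$ is regular and lies in no proper coset, and that the vectors $b_j$ in the reduced form of the system of $H/G$ span $V^*$. Then $m\le7r-2$.*

*Comments.* Identities for generic $q$ lead to cyclic sums through their certificates in the sense of [WZ]. Suppose that, after division by $G$, for each $l>r$ we have
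$$
h_{\delta_l}(x)-1=\sum_{i=1}^r\big(h_{\delta_i}(x)\,C_{li}(q^{\delta_i}x)-C_{li}(x)\big),
$$
with $C_{li}$ rational in $x$ and $q$. Specialize $q$ to a root of unity at which the $C_{li}$ are defined at the general points of $\widetilde Y$. The right side telescopes over a period, and (2.5) follows. So Theorem 4 applies to each regular simple solution on which the cyclic sum is not identically zero.

## 6. The Jackson–Gustafson systems and Fourier inversion

In this section we show that linear growth in $r$ does occur, and that regularity cannot be dropped from Theorem 4.

Take $2r+4$ parameters with $\prod a_i=1$, and put
$$
R(y)=\prod_i\frac{1-a_iy}{y-a_i},\qquad P_i=\frac{a_i\prod_{l=1}^r(1-a_iz_l)(1-a_i/z_l)}{\prod_{k\ne i}(1-a_ia_k)}.\tag{6.1}
$$
Assign $R(z_l)$ to the shift of $z_l$. Assign $\prod P_i^{v_i}$ to a shift of the parameters with $\sum v_i=0$. This is a system of the form (2.1). It underlies Gustafson's formula of type $C_r$ and, for $r=1$, Jackson's sum.

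The numerator of $R(y)-1$ is antireciprocal and vanishes at $y=0$. So it factors as
$$
\prod_i(1-a_iy)-\prod_i(y-a_i)=c\,y(y^2-1)\prod_{l=1}^r(1-yz_l)(1-y/z_l),\tag{6.2}
$$
where $c=\sum(a_i-a_i^{-1})$. This defines the $z_l$ as algebraic functions of the parameters. Setting $y=a_i$ gives $P_i=-1/c$ for every $i$. Hence (2.6) holds.

To check regularity, take general real parameters with $a_{2l-1}=1/(a_{2l}+\epsilon_l)$ for $l\le r$, where the $\epsilon_l$ are small. Let $R_0$ be the product of the last four factors of $R$. Near $y=a_{2l}$,
$$
R(y)=R_0(y)\Big(1-\frac{\epsilon_l}{y-a_{2l}}\Big)\big(1+o(1)\big).
$$
So $R(y)=1$ has a simple real root $z_l$ there, and the sign of $z_lR'(z_l)$ changes with the sign of $\epsilon_l$. Choose all these derivatives positive. On an open set of real parameters, $\sigma$ then has rank $r$ and is positive definite in the $z$-directions, so it is semidefinite. Thus the component of (6.2) through these points is a regular saddle variety of dimension $2r+3$.

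For $r=1$, let $s_k$ be the elementary symmetric functions of the $a_i$. Equation (6.2) becomes
$$
z+z^{-1}=\frac{s_2-s_4}{s_1-s_5}.\tag{6.3}
$$
The right side is unbounded near the point where the $a_i$ are the roots of $y^6+y^4+1$. So no nonzero power of $z$ is a constant multiple of a monomial in the $a_i$, and (2.10) gives $\operatorname{ess}Y=5$. The product of $r$ copies of this variety has a semidefinite Hessian on a Zariski dense set, so it is regular. Consequently **the maximum of $\operatorname{ess}Y$ over regular saddle varieties of codimension $r$ lies between $5r$ and $7r-2$.**

Now take two summation variables $z,w$, any number $m$ of parameters, and the system
$$
R_w=z,\qquad R_z=w\prod_{i=1}^m(1-a_iz),\qquad R_{a_i}=\frac{1-a_iz}{1-a_i}.\tag{6.4}
$$
The double sum contains the factor $q^{k_1k_2}$, and one of the summations produces a Kronecker delta. Its closed form is simply Fourier inversion. The saddle variety is given by $z=1$ and $w\prod(1-a_i)=1$, and it has $m$ essential parameters. The Hessian restricted to the subtorus $z=1$ vanishes, so (2.8) fails. Some condition excluding such inversion formulas is therefore necessary for any bound.

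## 7. Positive weights for real $q$

In this section we treat finite sums with $0<q<1$, for which regularity follows from positivity.

For an integer point $l=(k,a)\in\mathbb Z^r\times\mathbb Z^m$, consider the positive weight
$$
w(l)=q^{Q(l,l)/2+\beta\cdot l}\prod_j(c_jq;q)_{b_j\cdot l+\beta_j}^{\,e_j}.\tag{7.1}
$$
Here $\beta$ is a real vector, the $\beta_j$ are integers, and the $c_j\le1$ are real and nonzero. The weight is supported on the points where all the subscripts are nonnegative.

For real $\alpha$, let $\Pi(\alpha)$ be the set of $k\in\mathbb R^r$ with $b_j\cdot(k,\alpha)\ge0$ for all $j$. Assume that, for $\alpha$ in an open cone, $\Pi(\alpha)$ is bounded and has points where all these inequalities are strict. Assume also that
$$
\sum_kw(k,a)=1\tag{7.2}
$$
for all $q\in(0,1)$ and all integer points $a$ in a translate of that cone.

Put $q=e^{-1/t}$ and let $t\to\infty$. Comparison of monotone Riemann sums with integrals gives, uniformly for bounded $l/t$,
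$$
t^{-1}\log w(l)=F(l/t)+o(1),\qquad F(y)=-\tfrac12Q(y,y)+\sum_je_j\int_0^{b_j\cdot y}\log|1-c_je^{-u}|\,du.\tag{7.3}
$$
The sum (7.2) has $O(t^r)$ positive terms. Therefore
$$
\max_{k\in\Pi(\alpha)}F(k,\alpha)=0\tag{7.4}
$$
throughout the cone.

Suppose that for one value of $\alpha$ the maximum is *nondegenerate*. By this we mean that it is attained at a single point, that all the inequalities are strict there, and that the Hessian in $k$ is negative definite. For nearby $\alpha$, the maximum is then attained at a point $k(\alpha)$ depending analytically on $\alpha$. By (7.4), each point $(k(\alpha),\alpha)$ is a local maximum of $F$ in all $n$ variables. So $dF=0$ there, and the full Hessian is semidefinite of rank $r$.

Put $x_i=e^{-y_i}$. The exponential of the derivative of $F$ in the direction $v$ is the function (2.1) with $C=1$, and the Hessian of $F$ is $-\sigma$. Near the maxima, the equations (2.3) define a smooth variety of dimension $m$. The maxima fill an open subset of its real points, so they are Zariski dense in one of its components $Y$. The second criterion for regularity in Section 2 now gives the following result.

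**Theorem 5.** *Let the weights (7.1) satisfy (7.2), and let the maximum (7.4) be nondegenerate for one value of $\alpha$. Then $Y$ is a regular saddle variety, and $\operatorname{ess}Y\le7r-2$. If the points $(k(\alpha),\alpha)$ lie in no affine hyperplane and the vectors $b_j$ of the reduced form span $V^*$, then $m\le7r-2$.*

## 8. Elliptic sums

In this section we replace each factor $1-y$ in (1.2) by the theta function $\theta(y;p)=(y;p)_\infty(p/y;p)_\infty$.

For $q$ a primitive $N$th root of unity,
$$
\prod_{k=0}^{N-1}\theta(q^ky;p)=\theta(y^N;p^N).
$$
So (2.1) holds with $u_j=\theta(c_jx^{b_j};p^N)$. We impose the balancing conditions under which every $R_v$ is elliptic in every variable (compare [S2]). The $R_v$ are then rational functions on the abelian variety $T=(\mathbb C^\times/p^{N\mathbb Z})^n$, and (2.6) is derived as before.

To allow for slices, let $T$ be any abelian variety. Let $\sigma$ be a rational symmetric tensor on it with the local form
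$$
\sigma=\sum_je_j\,\frac{b_j\otimes b_j}{\ell_j}+\text{holomorphic},\qquad e_j\in\mathbb C^\times.\tag{8.1}
$$
Here the $\ell_j$ are affine-linear local equations of distinct translates of abelian subvarieties of codimension one, and $b_j=d\ell_j$. The Hessian of an elliptic system has this form, and so does its restriction to a general translate of an abelian subvariety. Define saddle varieties by (2.7). Define regularity and $\operatorname{ess}Y$ as before, with abelian subvarieties in place of subtori.

The proof needs three changes.

1. In Section 3, take $X$ to be the normalization of $Y$. There are no divisors at infinity. Replace the $dy_i/y_i$ by invariant forms that restrict to a basis of the 1-forms at the general point of $D$, and take the basis of $\mathcal L$ dual to them and $dt/t$. For each wall containing $D$, take a rational local equation $u_j$ pulled back from the quotient elliptic curve. Define $\phi_j$ by $\phi_jb_j=du_j/u_j$, and use only these walls in $M$. Relation (3.7) follows by reducing $\sigma(t\partial_t,\cdot)=0$ modulo $t$.

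2. In Section 4, a rational subspace is the annihilator of the Lie algebra of an abelian subvariety. There are countably many of them. The space $W'$ corresponds to the smallest abelian subvariety that has a translate containing the image of $\Gamma$.

3. In Section 5, a complement to the stabilizer exists up to isogeny, which is sufficient. The last step, which used a divisor at infinity, is not available. Assume instead of (5.1) that $m(W)\ge7d(W)$. The right side of (5.3) increases by one, so (5.4) becomes strict and contradicts (5.6).

The induction is unchanged, and we obtain the elliptic version of Theorem 4.

**Theorem 6.** *A regular saddle variety of codimension $r$ of a tensor (8.1) satisfies $\operatorname{ess}Y\le7r-1$. This applies to every $r$-fold cyclic elliptic sum that has a closed form on a regular simple solution of its periodicity conditions.*

Several questions remain open. We do not know whether $5r$ is the true maximum for $r\ge2$. We also do not know whether regularity can be replaced by the condition that $Y$ lie in no proper coset. Multiple solutions of (2.3) are not covered by our argument. Neither is the ordinary case $q=1$ with gamma functions, where linear subspaces are not countable.

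## 9. Appendix

We collect here the standard facts used above.

Let $X$ be a normal complex projective variety with a fixed ample divisor. Sheaves are torsion free and are considered up to subsets of codimension two. The slope of a sheaf is its degree divided by its rank. Facts (a) and (b) are in [HL, Sections 1.3 and 1.6].

**(a)** A sheaf $\mathcal F$ has a unique filtration, the Harder–Narasimhan filtration, whose successive quotients are semistable with strictly decreasing slopes. The first and last slopes are denoted by $\mu_{\max}(\mathcal F)$ and $\mu_{\min}(\mathcal F)$.

**(b)** If there is a nonzero homomorphism $\mathcal F\to\mathcal G$, then $\mu_{\min}(\mathcal F)\le\mu_{\max}(\mathcal G)$.

**(c)** In characteristic zero, the tensor product of two semistable sheaves, taken modulo torsion, is semistable [HL, Theorem 3.1.4]. Hence $\mu_{\min}$ and $\mu_{\max}$ are additive under tensor products, and $\mu_{\max}(\bigwedge^k\mathcal F)\le k\,\mu_{\max}(\mathcal F)$.

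**(d)** A nonzero subsheaf $\mathcal F\subset V\otimes\mathcal O_X$ has degree at most zero. If the degree is zero, its generic fiber is spanned by constant vectors. Indeed, its Plücker coordinates are sections of $\det\mathcal F^*$. In degree zero the nonzero ones have no zeros, so their ratios are constant.

**(e)** Let $\Gamma$ be an irreducible variety with a morphism to a torus. Suppose that an invariant form $\nu=\sum\nu_i\,dx_i/x_i$ pulls back to zero. Then $\nu$ is a linear combination of the exponents of monomials that are constant on $\Gamma$.

To see this, pass to a smooth projective model of $\Gamma$. The residues of $\nu$ vanish, so $\nu$ is orthogonal to all the integer vectors $(\operatorname{ord}_Dx_i)$. It is therefore a combination of integer vectors $b$ with the same property. For such $b$ the function $x^b$ has no zeros or poles, and so is constant.

For a morphism to an abelian variety, $\nu$ vanishes on the abelian subvariety generated by the differences of points of the image. Indeed, a sum of sufficiently many such differences maps a power of $\Gamma$ dominantly onto that subvariety, and $\nu$ pulls back to zero under this map.
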